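\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hspace{2ex}\hfill$\square$\par\medskip}
\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\bK{{\mathbb K}}
\def\ga{\mathfrak a}\def\gb{\mathfrak b}\def\gc{\mathfrak c}\def\gf{\mathfrak f}
\def\gg{\mathfrak g}\def\gh{\mathfrak h}\def\gl{\mathfrak l}\def\gm{\mathfrak m}
\def\gn{\mathfrak n}\def\grad{\mathfrak r}\def\gs{\mathfrak s}\def\gt{\mathfrak t}
\def\gu{\mathfrak u}\def\gv{\mathfrak v}
\def\gsp{\mathfrak{sp}}\def\ggl{\mathfrak{gl}}
\def\ad{\operatorname{ad}}

\begin{document}
\title{Finite type subalgebras of the symplectic Lie algebra\\ and homogeneous symplectic manifolds\\ of arbitrary dimension}
\author{Claude}
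\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alekseevsky and Santi listed the finite type subalgebras $\gh\subset\gsp(V)$ for $\dim V=4$ and found that $\dim\gh\leq 4$ and $\gh^{(1)}=0$. We prove the optimal form of these results for $\dim V=2n$, over $\bR$ and over $\bC$. A finite type subalgebra satisfies $\dim\gh\leq n^2$ and $\dim\gh^{(k)}\leq\binom{n}{k+2}$ for all $k\geq1$. If $\gh^{(k)}\neq0$ for some $k\geq 1$, then $\dim\gh\leq\binom{n+1}{2}+\binom{n-k-1}{2}$ and the full prolongation has dimension at most $2^n+2n-1$. We determine all cases of equality. For $n\geq3$ we classify the finite type subalgebras with the longest possible prolongation in terms of complete intersections of quadrics, and show that there are uncountably many conjugacy classes of maximal finite type subalgebras. Finally, we find the maximal dimension of a transitive group of symplectomorphisms with finite type isotropy and, for $n\geq5$, all local models which attain it.
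\end{abstract}
\tableofcontents

\section{Introduction, statement of the results}

Let a connected Lie group $G$ act transitively and almost effectively by symplectomorphisms on a $2n$-dimensional symplectic manifold $(M=G/K,\omega)$. The order of vanishing at $o=eK$ filters the Lie algebra $\gg$ of $G$, and we write
$$
gr(\gg)=V+\gh+\gg^1+\gg^2+\cdots\;,\qquad V=T_oM\;,
$$
where $\gh\subset\gsp(V)$ is the linear isotropy algebra. Each $\gg^k$ lies in the Cartan prolongation $\gh^{(k)}$. Hence $\gh$ controls the size of $G$ when it has \emph{finite type}, that is, when
$$
\gh^{(\infty)}=V+\gh+\gh^{(1)}+\gh^{(2)}+\cdots
$$
is finite-dimensional.

For $n=2$, Alekseevsky and Santi gave a finite list of the maximal finite type subalgebras \cite[Theorem 1]{AS}. It shows that $\dim\gh\leq4$, with equality only for $\gu_2$, $\gu_{1,1}$ and $\ggl_2(\bR)$, and that $\gh^{(1)}=0$ in all cases \cite[Corollary 1]{AS}. Their proof uses the tables of subalgebras of $\mathfrak{so}(2,3)$. In this paper we treat all $n$, by a different method.

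Throughout, $(V,\Omega)$ is a symplectic space of dimension $2n$ over $\bK=\bR$ or $\bC$, and $\gsp_n(\bK)=\gsp(V)$ is identified with $S^2(V)$. If $P$ and $Q$ are complementary Lagrangian subspaces, then
$$
\gsp(V)=S^2(Q)+\ggl(P)+S^2(P)\;,\qquad \ggl(P)=QP\;.
$$
Two families of subalgebras turn out to be extremal.
\begin{itemize}
\item[(a)] A \emph{regular system} on an $m$-dimensional space $E$ is an $m$-dimensional space $\Lambda\subset S^2(E^*)$ of quadratic forms whose only common complex zero is $0$. We denote its annihilator by $\ga_\Lambda\subset S^2(E)$. For $E=P$, this is an abelian subalgebra of $\gsp(V)$ of dimension $\binom n2$.
\item[(b)] For $\bK=\bC$, a direct sum decomposition $P=P_1+\cdots+P_d$ defines the subalgebra
$$
\gm(P_1,\ldots,P_d)=\bigoplus_i\ggl(P_i)+\sum_{i<j}P_iP_j\;.
$$
We denote it by $\gm_{n,d}$ if $\dim P_1=n-d+1$ and the other summands are lines. If $P$ and $Q$ are defined over $\bR$ and complex conjugation permutes the $P_i$, its real points form a subalgebra of $\gsp_n(\bR)$, which we call a \emph{standard real form}.
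\end{itemize}

\begin{Th}\label{thm:1}
Let $\gh$ be a finite type subalgebra of $\gsp_n(\bK)$. Then:
\begin{itemize}
\item[1.] $\dim\gh\leq n^2$. Equality holds if and only if $\gh$ is conjugate to $\ggl(P)$ or, for $\bK=\bR$, to $\gu_{p,q}$ with $p+q=n$.
\item[2.] For all $k\geq1$,
$$\dim\gh^{(k)}\leq\binom{n}{k+2}\;.$$
For any given $k$ with $1\leq k\leq n-2$, equality holds if and only if $\gh\supset\ga_\Lambda$ for some regular system $\Lambda$ on a Lagrangian subspace.
\item[3.] If $k\geq1$ and $\gh^{(k)}\neq0$, then
$$\dim\gh\leq\binom{n+1}{2}+\binom{n-k-1}{2}\;.$$
Equality holds if and only if $\gh$ is conjugate to $\gm_{n,k+2}$ (for $\bK=\bR$, to a standard real form of it).
\item[4.] If $\gh^{(1)}\neq0$, then $\dim\gh^{(\infty)}\leq2^n+2n-1$. Equality holds if and only if $\gh$ is conjugate to $\gm_{n,n}$ (for $\bK=\bR$, to a standard real form of it).
\end{itemize}
\end{Th}

No algebraicity or complete reducibility of $\gh$ is assumed. The vanishing theorem of \cite{AS} is the case $n=2$ of the first claim below.

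\begin{Cor}
Let $\gh\subset\gsp_n(\bK)$ have finite type, $n\geq2$. Then $\gh^{(n-1)}=0$. If $\dim\gh>n^2-2n+3$, then $\gh^{(1)}=0$. For $n\geq3$ both statements are optimal.
\end{Cor}

The next result classifies the subalgebras with the longest possible prolongation. For $\dim V=6$, these are all the finite type subalgebras with $\gh^{(1)}\neq0$.

\begin{Th}\label{thm:2}
Let $n\geq3$. For any regular system $\Lambda$ on $P$, its stabilizer $\gt_\Lambda\subset\ggl(P)$ is abelian and consists of semisimple elements. Moreover:
\begin{itemize}
\item[1.] Up to conjugation, the finite type subalgebras $\gh\subset\gsp_n(\bK)$ with $\gh^{(n-2)}\neq0$ are exactly
$$\gh=\{X+c(X)\mid X\in\gt\}+\ga_\Lambda\;,$$
where $\Lambda$ is a regular system on $P$, $\gt\subset\gt_\Lambda$ is a subspace, and $c$ is a linear map from $\gt$ to the space of $\gt$-invariants in $S^2(P)$.
\item[2.] Each $\gt_\Lambda+\ga_\Lambda$ is a maximal finite type subalgebra. Two of them are conjugate if and only if the regular systems are $\mathrm{GL}(P)$-equivalent. They form uncountably many conjugacy classes.
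\end{itemize}
\end{Th}

Thus a finite list like that of \cite[Theorem 1]{AS} exists only for $n\leq2$. We do not enumerate the remaining maximal finite type subalgebras for $n\geq3$.

We now return to homogeneous manifolds. The flat models mentioned below are explicit actions on $T^*\bR^n$, described in \S\ref{sec:flat}.

\begin{Th}\label{thm:3}
Let $(M=G/K,\omega)$ be as above, with linear isotropy algebra of finite type. Then
$$\dim G\leq 2n+\max\{n^2,\,2^n-1\}\;,$$
and the bound is attained for every $n$. If $n\geq5$ and equality holds, then $(M,\omega,\gg)$ is locally isomorphic to the flat model of one of the $\lfloor n/2\rfloor+1$ standard real forms of $\gm_{n,n}$.
\end{Th}

\begin{Th}\label{thm:4}
A sequence $(a_k)_{k\geq1}$ equals $(\dim\gg^k)_{k\geq1}$ for some $2n$-dimensional homogeneous symplectic manifold with finite type isotropy if and only if there is a homogeneous ideal $I\subset\bR[x_1,\ldots,x_n]$ which contains a regular sequence of $n$ quadrics and satisfies
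$$a_k=\dim\big(\bR[x_1,\ldots,x_n]/I\big)_{k+2}\qquad\text{for all }k\geq1\;.$$
\end{Th}

Apart from \cite{AS}, the closest earlier results known to us are the following. Irreducible linear Lie algebras of finite type with non-zero prolongation were classified by Kobayashi and Nagano \cite{KN}. Baues and Cort\'es proved that a cubic form on a symplectic space whose partial derivatives commute in $\gsp(V)$ has isotropic support \cite{BC}. The duality between prolongations and graded commutative algebra is classical, see \cite{GS}. For any finite type \emph{subspace} $\ga\subset S^2(V)$ it gives $\dim\ga^{(k)}\leq\binom{2n}{k+2}$, which is optimal for subspaces (Lemma \ref{lem:ci}).

Our main task is to replace $2n$ by $n$ when the subspace is a Lie algebra. The prolongation need not have isotropic support. For instance,
$$
\gh=\mathrm{span}(p_ip_j\mid 1\leq i<j\leq4)+\mathrm{span}(p_1p_5,\,p_2p_5,\,p_3q_5,\,p_4q_5)
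$$
is a finite type subalgebra of $\gsp_5(\bK)$, and $\gh^{(1)}$ contains both $p_1p_2p_5$ and $p_3p_4q_5$. We show instead that $\gh^{(1)}+\gh^{(2)}+\cdots$ restricts injectively to a suitable $n$-dimensional subspace of $V^*$, where it lies in the prolongation of a finite type space of quadrics.

In \S\ref{sec:quadrics} we bound the symmetries of a finite type space of quadrics. The restriction theorem and its case of equality are proved in \S\ref{sec:nil}. Theorems \ref{thm:1} and \ref{thm:2} are proved in \S\ref{sec:class}, and Theorems \ref{thm:3} and \ref{thm:4} in \S\ref{sec:hom}.

\section{Finite type spaces of quadrics and their symmetries}\label{sec:quadrics}

In this section $E$ is a complex vector space of dimension $m$. A linear Lie algebra is called \emph{nil} if all its elements are nilpotent endomorphisms.

\subsection{Prolongations and complete intersections}

We regard $S(E)$ as the algebra of polynomials on $E^*$. The algebra $S(E^*)$ acts on it by differentiation. For a subspace $\ga\subset S^2(E)$ and $k\geq0$, set
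$$
\ga^{(k)}=\{f\in S^{k+2}(E)\mid\text{all derivatives of $f$ of order $k$ lie in }\ga\}\;,
$$
and put $\ga^{(-1)}=E$, $\ga^{(-2)}=\bC$. We say that $\ga$ has finite type if $\ga^{(k)}=0$ for large $k$. Let $\ga^\perp\subset S^2(E^*)$ be the annihilator of $\ga$ and
$$A(\ga)=S(E^*)/(\ga^\perp)\;.$$
By definition, $\ga^{(d-2)}$ is the dual space of $A(\ga)_d$ for all $d\geq0$. The same definitions apply over $\bR$ and commute with complexification.

A basis of a regular system $\Lambda$ is a regular sequence, so $A=A(\ga_\Lambda)$ is an Artinian complete intersection. We use the following standard facts \cite{BH}:
\begin{itemize}
\item[(C1)] $\dim A_d=\binom md$ for all $d$;
\item[(C2)] if $0\neq a\in A_d$ and $d<m$, then $aA_1\neq0$;
\item[(C3)] $A$ is injective as a module over itself.
\end{itemize}

\begin{Lem}\label{lem:ci}
For a subspace $\ga\subset S^2(E)$ the following are equivalent:
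\begin{itemize}
\item[(i)] $\ga$ has finite type;
\item[(ii)] $\ga$ contains no square $v^2$ with $0\neq v\in E$;
\item[(iii)] $\ga\subset\ga_\Lambda$ for some regular system $\Lambda$.
\end{itemize}
In this case $\dim\ga^{(d-2)}\leq\binom md$ for all $d\geq0$, with equality if $\ga=\ga_\Lambda$. If $\ga$ is defined over $\bR$, then $\Lambda$ may be chosen real.
\end{Lem}
\pf
If $v^2\in\ga$, then $v^{k+2}\in\ga^{(k)}$ for all $k$. So (i) implies (ii). Condition (ii) says that $0$ is the only common zero of $\ga^\perp$. We may then choose $m$ elements of $\ga^\perp$ successively, so that none vanishes identically on a component of the zero set of the previous ones. They span a regular system. At each step only finitely many proper subspaces are excluded, so real choices are possible if $\ga$ is real. Finally, (iii) implies (i) and the bounds, by (C1).
\qed

\subsection{Nil algebras of symmetries}

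Let $\gu\subset\ggl(E)$ be a nil subalgebra, acting on $S(E)$ by derivations. Let $F_j\subset E$ be the subspace killed by all products of $j+1$ elements of $\gu$, and $F_{-1}=0$. By Engel's theorem the $F_j$ exhaust $E$. Choose a basis $p_1,\ldots,p_m$ such that every $F_j$ is one of the spaces $E_i=\mathrm{span}(p_1,\ldots,p_i)$. We call such a basis \emph{adapted}, and set
\begin{equation}\label{eq:ui}
\gu_i=\{X\in\gu\mid X(E_{i-1})=0\}\;,\qquad I_i=\gu_i(p_i)\subset E_{i-1}\;.
\end{equation}
Evaluation at $p_i$ identifies $\gu_i/\gu_{i+1}$ with $I_i$. Hence $\dim\gu=\sum_i\dim I_i$.

\begin{Lem}\label{lem:key}
Let $\ga\subset S^2(E)$ be a $\gu$-invariant subspace of finite type. If
$$a=v^2+\sum_{i=1}^mp_iw_i\in\ga\;,\qquad v\in E\;,\quad w_i\in I_i\;,$$
then $v=0$ and all $w_i=0$. In particular,
\begin{equation}\label{eq:key}
\dim\ga+\dim\gu\leq\binom m2\;.
\end{equation}
\end{Lem}
\pf
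We first show that
\begin{equation}\label{eq:growth}
\ga\cap(v^2+F_{j-1}F_j)=\emptyset\qquad\text{if }v\in F_j\setminus F_{j-1}\;.
\end{equation}
For $j=0$ this is Lemma \ref{lem:ci}. For $j>0$, choose $X_1,\ldots,X_j\in\gu$ with $X_1\cdots X_jv\neq0$ and put
$$g(s)=\exp(s_1X_1)\cdots\exp(s_jX_j)\;,\qquad s\in\bC^j\;.$$
If $w\in F_l$, then $g(s)w$ is a polynomial in $s$ of degree at most $l$. The homogeneous part $v_j(s)$ of degree $j$ of $g(s)v$ is not zero, since the coefficient of $s_1\cdots s_j$ is $X_1\cdots X_jv$. Suppose that $b\in\ga\cap(v^2+F_{j-1}F_j)$. The polynomial $g(s)b$ takes values in $\ga$, and so does its homogeneous part of degree $2j$. This part is $v_j(s)^2$, which contradicts Lemma \ref{lem:ci}. This proves \eqref{eq:growth}.

Now suppose that some $w_i$ is non-zero, and take the largest such $i$. If $v\in E_{i-1}$, choose $X\in\gu_i$ with $X(p_i)=w_i$. Since $X$ kills $E_{i-1}$, we get $w_i^2=X(a)\in\ga$, which is impossible. If $v\notin E_{i-1}$, let $j$ be such that $v\in F_j\setminus F_{j-1}$. Then $F_j\supset E_i$, because the basis is adapted. Hence $p_l\in F_j$ and $w_l\in F_{j-1}$ for all $l\leq i$, and $a$ violates \eqref{eq:growth}. So all $w_i$ vanish, and then $v=0$.

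We have shown that the sum $\ga+\sum_ip_iI_i$ is direct and contains no non-zero square. Lemma \ref{lem:ci} with $d=2$ gives \eqref{eq:key}.
\qed

\subsection{Semisimple algebras of symmetries}

We write $\nu(\gs)$ for the number of positive roots of a complex reductive Lie algebra $\gs$. For integers $x,y\geq0$ we put
$$\tau(x)=\binom{x+1}{2}\;,\qquad\text{so that}\qquad\tau(x+y)=\tau(x)+\tau(y)+xy\;.$$

\begin{Lem}\label{lem:ss}
Let $\gs\subset\ggl(E)$ be semisimple and let $\ga\subset S^2(E)$ be an $\gs$-invariant subspace of finite type. If $d\geq0$ and $\ga^{(d-2)}\neq0$, then $d\leq m$ and $\nu(\gs)\leq\tau(m-d)$.
\end{Lem}
\pf
Lemma \ref{lem:ci} gives $d\leq m$. We use induction on $\dim\gs$, the case $\gs=0$ being trivial. Let $\lambda\neq0$ be a dominant weight of $E^*$ of maximal length. Its weight space $R\subset E^*$ consists of highest weight vectors. Put $\mu=\dim R$.

Let $R^*\subset E$ be the weight space of weight $-\lambda$. Weight vectors in $S^2(E^*)$ of weight different from $2\lambda$ vanish on $R^*$. Those of weight $2\lambda$ lie in $S^2(R)$, by the maximality of the length. Since $\ga^\perp$ is spanned by weight vectors, the only common zero of $\ga^\perp\cap S^2(R)$ in $R^*$ is $0$. By Lemma \ref{lem:ci}, the ideal $(\ga^\perp)$ contains $S^{\mu+1}(R)$.

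Let $N=\ga^{(d-2)}$, and let $j$ be the largest integer such that $S^j(R)$ does not annihilate $N$. Then $0\leq j\leq\mu$. As $S^j(R)$ is spanned by powers, there are $0\neq\xi\in R$ and $f\in N$ with $g=\partial_\xi^jf\neq0$. The polynomial $g$ is killed by $R$. Moreover, $\xi^{j+1}$ annihilates the $\gs$-module $N$. Hence so does $X(\xi^{j+1})=(j+1)\xi^jX(\xi)$ for every $X\in\gs$. Thus $g$ is killed by $R+\gs\xi$, that is,
$$g\in S^{d-j}(E')\;,\qquad E'=\text{the annihilator of $R+\gs\xi$ in $E$}\;.$$
In particular, the finite type space $\ga'=\ga\cap S^2(E')$ of quadrics in $S^2(E')$ satisfies $\ga'^{(d-j-2)}\neq0$.

Write $\gs=\gs'\oplus\gs''$, where $\gs'\neq\gs$ is the largest ideal which kills $\xi$, or equivalently $R$. The stabilizer of $\bC\xi$ in $\gs''$ is a parabolic subalgebra $\gl+\gv$, with Levi part $\gl$ and nilradical $\gv$. Let $\gv^-$ be the opposite nilradical and $x=\dim\gv$. Then $R+\gs\xi=R\oplus\gv^-\xi$ has dimension $\mu+x$, whence
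$$0\leq\dim E'-(d-j)=m-d-x-(\mu-j)\leq m-d-x\;.$$
The ideal $\gs'$ kills $R+\gs\xi$. So it preserves $E'$, acts trivially on $E/E'$, and therefore acts faithfully on $E'$. By induction, $\nu(\gs')\leq\tau(m-d-x)$.

The kernel of the action of $\gl$ on $\gv$ also acts trivially on the dual module $\gv^-$. It is therefore an ideal of $\gs''$. Being semisimple and preserving $\bC\xi$, it kills $\xi$, so it is zero. Thus $\gl\subset\ggl(\gv)$, and $\nu(\gl)\leq\binom x2$ by Engel's theorem. We obtain $\nu(\gs'')=x+\nu(\gl)\leq\tau(x)$ and
$$\nu(\gs)\leq\tau(m-d-x)+\tau(x)\leq\tau(m-d)\;.$$
\qed

\section{Nil subalgebras of $\gsp_n(\bK)$ and their prolongations}\label{sec:nil}

We give $S(V)$ the Poisson bracket determined by $[u,v]=\Omega(u,v)$ for $u,v\in V$. Then $S^2(V)=\gsp(V)$ acts on $V$ by the bracket, and the operators $[v,\cdot\,]$, $v\in V$, are the first order derivatives. For $\gh\subset S^2(V)$, the spaces $\gh^{(k)}$ of \S\ref{sec:quadrics} are the Cartan prolongations, and $\gsp(V)^{(\infty)}$ is $S(V)$ modulo constants.

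\subsection{Reduction to the nil ideal}

\begin{Prop}\label{prop:nil}
Let $\gf=V+\gf^0+\gf^1+\cdots$ be a finite-dimensional graded subalgebra of $\gsp(V)^{(\infty)}$. Then $[V,\gf^1]$ is a nil ideal of $\gf^0$.
\end{Prop}
\pf
It is an ideal by the Jacobi identity. We may assume $\bK=\bC$. Consider the graded Lie algebra $\widehat\gf=\bC1+\gf\subset S(V)$, where $1$ has degree $-2$. Its radical $\grad$ is graded. By a theorem of Mostow \cite{Mo}, a completely reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra. So $\widehat\gf$ has a graded Levi subalgebra $\gs$, and $V=(V\cap\gs)+(V\cap\grad)$.

By Weyl's theorem, $[\gs,\widehat\gf\,]$ contains no non-zero $\gs$-invariant. In particular it does not contain $1$. But $1\in[v,V]$ for every non-zero $v\in V$. Hence $V\cap\gs=0$ and $V\subset\grad$. It follows that $[V,\gf^1]\subset[\grad,\widehat\gf\,]$. The elements of $[\grad,\widehat\gf\,]$ are $\ad$-nilpotent, so those of $[V,\gf^1]$ act nilpotently on $V$.
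\qed

Every linear Lie algebra $\gh$ has a largest nil ideal. It lies in the radical, and we denote it by $\gn_0$. If $\gh\subset\gsp(V)$ has finite type, Proposition \ref{prop:nil} for $\gf=\gh^{(\infty)}$ gives $[V,\gh^{(1)}]\subset\gn_0$. Therefore
\begin{equation}\label{eq:n0}
\gh^{(k)}=\gn_0^{(k)}\qquad\text{for all }k\geq1\;.
\end{equation}

\subsection{Restriction to $n$ variables}

\begin{Prop}\label{prop:restr}
Let $\gn\subset\gsp_n(\bK)$ be a nil subalgebra of finite type. There is a linear map $\rho$ of $V$ onto an $n$-dimensional $\bK$-space $P$ whose extension to an algebra homomorphism $\rho:S(V)\to S(P)$ has the following properties:
\begin{itemize}
\item[1.] $\rho(\gn)\subset S^2(P)$ has finite type;
\item[2.] $\rho$ maps $\gn^{(k)}$ injectively into $\rho(\gn)^{(k)}$ for all $k\geq0$.
\end{itemize}
In particular, $\dim\gn^{(k)}\leq\binom n{k+2}$ for all $k\geq0$.
\end{Prop}
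\pf
Let $P$ be a maximal $\gn$-invariant isotropic subspace. It is Lagrangian, by Engel's theorem applied to $P^\perp/P$. Put $\ga=\gn\cap S^2(P)$ and $\gu=\gn|_P$. Then $\gu$ is nil and preserves $\ga$. Choose an adapted basis $(p_i)$ of $P$ over $\bK$, and complete it to a symplectic basis with $\Omega(q_i,p_j)=\delta_{ij}$. For a suitable linear map $\varphi:\gu\to S^2(P)$, the elements of $\gn$ are
$$h(X)+a\;,\qquad h(X)=\sum_iq_iX(p_i)+\varphi(X)\;,\qquad X\in\gu\;,\quad a\in\ga\;.$$
For real $t\neq0$, define
$$\rho_t(p_i)=p_i\;,\qquad\rho_t(q_i)=t^{\,i-n-1}p_i\;.$$
In the notation \eqref{eq:ui}, choose a complement $\gc_j$ of $\gu_{j+1}$ in $\gu_j$, so that $\gu=\bigoplus_j\gc_j$. For $Y=\sum_jY_j$ with $Y_j\in\gc_j$, put $Y(t)=\sum_jt^{\,n+1-j}Y_j$. Since $Y_j(p_i)=0$ for $i<j$, we have
$$\Phi_t(Y):=\rho_t\big(h(Y(t))\big)=\sum_{j\leq i}t^{\,i-j}p_iY_j(p_i)+\varphi(Y(t))\;.$$
The right hand side is polynomial in $t$, and $\Phi_0(Y)=\sum_ip_iY_i(p_i)$. Consider the condition
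\begin{equation}\label{eq:cond}
v^2-\Phi_t(Y)\in\ga^\bC\;,\qquad(v,Y)\in P^\bC\times\gu^\bC\;,
\end{equation}
where no complexification is needed if $\bK=\bC$. For $t=0$ its only solution is $(0,0)$, by Lemma \ref{lem:key}. The set of solutions is closed in $(t,v,Y)$ and invariant under $(v,Y)\mapsto(sv,s^2Y)$. By compactness of the set $\|v\|^2+\|Y\|=1$, the only solution of \eqref{eq:cond} is $(0,0)$ for all small $t$.

Fix a small $t\neq0$ and put $\rho=\rho_t$. The map $Y\mapsto Y(t)$ is bijective and $\rho$ is the identity on $\ga$. So $\rho$ is injective on $\gn$, and $\rho(\gn)^\bC$ contains no non-zero square. This proves claim 1, and claim 2 for $k=0$.

For $\xi\in P^*$ we have
\begin{equation}\label{eq:chain}
\partial_\xi\,\rho(f)=\rho(\partial_{\rho^*\xi}f)\;.
\end{equation}
Hence $\rho(\gn^{(k)})\subset\rho(\gn)^{(k)}$. Let $f\in\gn^{(k)}$ with $k\geq1$ and $\rho(f)=0$. By \eqref{eq:chain} and induction on $k$, $\partial_{\rho^*\xi}f=0$ for all $\xi\in P^*$. This means that $f\in S^{k+2}(L)$, where $L\subset V$ is the kernel of $\rho$. The derivatives of $f$ of order $k$ lie in $\gn\cap S^2(L)$. This space is zero, because $\rho$ is injective on $\gn$. So $f=0$. The last claim follows from Lemma \ref{lem:ci}.
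\qed

\subsection{The case of equality}

\begin{Prop}\label{prop:eq}
Let $\gn\subset\gsp_n(\bC)$ be a nil subalgebra of finite type. Assume that $\dim\gn^{(k)}=\binom n{k+2}$ for some $k$ with $1\leq k\leq n-2$. Then $\gn V$ is Lagrangian and $\gn=\ga_\Lambda$ for a regular system $\Lambda$ on $\gn V$.
\end{Prop}
\pf
Take $\rho$ as in Proposition \ref{prop:restr} and a regular system $\Lambda_0$ with $\rho(\gn)\subset\ga_{\Lambda_0}$. The transpose of $\rho$ induces a homomorphism of graded algebras
$$A=A(\ga_{\Lambda_0})\longrightarrow B=A(\gn)=S(V^*)/(\gn^\perp)\;.$$
It is surjective in degrees $\geq2$ by Proposition \ref{prop:restr}, and bijective in degree $k+2$ by hypothesis. By (C2) it is injective in all degrees $\leq k+2$. We may thus identify
$$A_1\subset B_1=V^*\;,\qquad A_2=B_2\;,\qquad A_3=B_3\;.$$
In particular $\dim\gn=\binom n2$.

Let $x_1,\ldots,x_n$ be a basis of $A_1$ and let $A_+$ be the ideal which they generate. The $A$-module of relations $\sum a_ix_i=0$ is generated by the Koszul relations and the relations given by the quadrics of $\Lambda_0$. All these generators have coefficients $a_i\in A_1$. Fix $y\in B_1$. The elements $yx_i\in B_2=A_2$ satisfy the same generating relations, because $A_3=B_3$. So $x_i\mapsto yx_i$ defines an $A$-linear map $A_+\to A$. By (C3) it is the multiplication by some $z\in A$, and we may take $z\in A_1$. Then $(y-z)A_1=0$.

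For any $y'\in B_1$, the product $(y-z)y'$ lies in $A_2$ and is killed by $A_1$. Since $n\geq3$, it vanishes by (C2). We conclude that $B_1=A_1+Z$, where $Z=\{y\in B_1\mid yB_1=0\}$. Hence $\dim Z\geq n$.

The derivatives along $Z$ kill $\gn$. So $\gn\subset S^2(E)$, where $E\subset V$ is the annihilator of $Z$ and $\dim E\leq n$. The smallest subspace $E'$ with $\gn\subset S^2(E')$ is $\gn V$, so $\gn V\subset E$. Since $\dim\gn=\binom n2$, Lemma \ref{lem:ci} shows that $\gn V=E$ has dimension $n$ and that $\gn=\ga_\Lambda$ for a regular system $\Lambda$ on $E$.

Finally, $\gu=\gn|_E$ is a nil algebra which preserves $\gn\subset S^2(E)$. By \eqref{eq:key}, $\gu=0$. Therefore $\Omega(E,E)=\Omega(\gn V,E)=\Omega(V,\gn E)=0$.
\qed

\section{Classification of the extremal finite type subalgebras}\label{sec:class}

In \S\ref{sec:levi} and \S\ref{sec:rank}, $\gh\subset\gsp_n(\bC)$ is a finite type subalgebra, with Levi decomposition $\gh=\gs+\grad$ and largest nil ideal $\gn_0$.

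\subsection{The size of the Levi factor}\label{sec:levi}

Let $\gb$ be the sum of $\grad$ and a Borel subalgebra of $\gs$. It is solvable, so it lies in a Borel subalgebra of $\gsp(V)$. Let $\gn$ be the intersection of $\gb$ with the nilradical of the latter, and put $r=\dim\gb/\gn$. The nil algebra $\gn$ contains $\gn_0$ and the positive root spaces of $\gs$. Using Proposition \ref{prop:restr} with $k=0$, we get
\begin{equation}\label{eq:dim}
\dim\gh=r+\dim\gn+\nu(\gs)\;,\qquad r\leq n\;,\qquad\nu(\gs)+\dim\gn_0\leq\dim\gn\leq\binom n2\;.
\end{equation}

\begin{Prop}\label{prop:levi}
If $k\geq1$ and $\gh^{(k)}\neq0$, then $k\leq n-2$ and $\nu(\gs)\leq\tau(n-k-2)$.
\end{Prop}
\pf
Put $d=k+2$. We have $d\leq n$ by \eqref{eq:n0} and Proposition \ref{prop:restr}. Let $U$ be a maximal $\gh$-invariant isotropic subspace of $V$, and $W=U^\perp/U$. The space of $\gn_0$-invariants in $W$ is $(\gn_0W)^\perp$. Its intersection with $\gn_0W$ is isotropic and $\gh$-invariant, hence zero. By Engel's theorem $\gn_0W=0$, that is, $\gn_0U^\perp\subset U$.

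We define an $\gh$-invariant isotropic subspace $E$ and an integer $e$ as follows.
\begin{itemize}
\item[(i)] If $[U^\perp,\gh^{(k)}]=0$, then $\gh^{(k)}\subset S^d(U)$. Put $E=U$ and $e=d$.
\item[(ii)] Otherwise put $E=\gn_0U^\perp$ and $e=d-1$. Since $E\subset U$ and $E\neq U^\perp$, we have $\dim E<n$. Choose $w\in U^\perp$ and $f\in\gh^{(k)}$ with $[w,f]\neq0$. By \eqref{eq:n0}, the derivatives of $[w,f]$ of order $k$ lie in $[w,\gn_0]\subset E$. Hence $[w,f]\in\gh^{(k-1)}\cap S^{e}(E)$.
\end{itemize}
In both cases $\ga=\gh\cap S^2(E)$ is $\gs$-invariant, has finite type, and satisfies $\ga^{(e-2)}\neq0$.

Let $m=\dim E$ and write $\gs=\gs_0\oplus\gs_1$, where $\gs_0$ is the kernel of the action on $E$. Lemma \ref{lem:ss} gives $\nu(\gs_1)\leq\tau(m-e)$. The space $V$ is the orthogonal direct sum of $\gs_0V$ and the space of $\gs_0$-invariants. The latter is symplectic and contains the isotropic space $E$. So $\gs_0$ is a finite type subalgebra of $\gsp(\gs_0V)$, where $\dim\gs_0V\leq2(n-m)$.

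If $m=n$, then $\gs_0=0$ and $e=d$, and we are done. If $m<n$, then \eqref{eq:dim} applied to $\gs_0$ gives $\nu(\gs_0)\leq\tau(n-m-1)$. Hence
$$\nu(\gs)\leq\tau(m-e)+\tau(n-m-1)\leq\tau(n-e-1)\leq\tau(n-d)\;.$$
\qed

\subsection{Finite type subalgebras of maximal rank}\label{sec:rank}

\begin{Lem}\label{lem:rank}
Assume $r=n$. There is an orthogonal decomposition $V=\bigoplus_{i=1}^s(P_i+Q_i)$, with $P_i$, $Q_i$ non-zero, isotropic and dual to each other, such that
$$\gh=\bigoplus_{i=1}^s\ggl(P_i)+\gn_0\;.$$
If $k\geq1$ and $\gh^{(k)}\neq0$, then $s\geq k+2$. If in addition $s=k+2$, then $\gh\supset\gm(P_1,\ldots,P_s)$ after interchanging $P_i$ and $Q_i$ for some $i$.
\end{Lem}
\pf
Since $r=n$, the algebra $\gb$ contains an element $X$ with $2n$ distinct eigenvalues on $V$. Its centralizer in $\gsp(V)$ is a Cartan subalgebra $\gt$. The operator $\ad X$ is semisimple on $\gb$ and zero on $\gb/\gn$. So $\dim(\gt\cap\gb)\geq n$, and $\gt\subset\gh$. Thus $\gh$ is spanned by $\gt$ and the root vectors of a closed set of roots $\Delta$. The long root vectors are squares, so $\Delta$ consists of short roots. By \cite[Ch.~VIII, \S3, no.~1]{Bo}, $\gt$ and the root vectors of $\Delta\cap(-\Delta)$ span a reductive subalgebra $\gl$, and the other root vectors of $\gh$ span a nil ideal.

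Call two weights $\alpha,\beta$ of $V$ equivalent if $\alpha=\beta$ or $\alpha-\beta\in\Delta\cap(-\Delta)$. This is an equivalence relation, since $\Delta$ is closed. No weight is equivalent to its negative, so the classes come in opposite pairs. The corresponding sums of weight spaces are the required $P_i$ and $Q_i$, and $\gl=\bigoplus_i\ggl(P_i)$. As $\gl$ has no non-zero nil ideal, the nil ideal above is $\gn_0$.

The intersection of $\gn_0$ with $S^2(P_i+Q_i)=S^2(Q_i)+\ggl(P_i)+S^2(P_i)$ is a $\ggl(P_i)$-submodule. So it is the sum of its intersections with the three summands. It is zero, because $\ggl(P_i)$ has no non-zero nil ideal, while the other two summands are irreducible and contain squares.

Now $\gn_0$ is spanned by monomials in a weight basis of $V$. Hence $\gh^{(k)}=\gn_0^{(k)}$ is spanned by the monomials of degree $k+2$ whose quadratic divisors all lie in $\gn_0$. Such a monomial has at most one factor in each $P_i+Q_i$, so $s\geq k+2$. If $s=k+2$, we may assume that one of these monomials lies in $P_1\cdots P_s$. Then for $i<j$ the space $\gn_0$ meets the irreducible $\gl$-module $P_iP_j$, and so contains it.
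\qed

\subsection{Proof of Theorem \ref{thm:1}}

We first check the examples. A square which lies in $\ggl(P)+S^2(P)$ lies in $S^2(P)$. So, as in \cite[Lemma 1]{AS},
\begin{equation}\label{eq:par}
\gh\subset\ggl(P)+S^2(P)\text{ has finite type if and only if }\gh\cap S^2(P)\text{ does.}
\end{equation}
Thus $\ggl(P)$ and $\gm_{n,d}$ have finite type, and so does $\gu_{p,q}$, whose complexification is conjugate to $\ggl(P)$. We have $\dim\gm_{n,d}=\binom{n+1}2+\tau(n-d)$, and $P_1\cdots P_d\subset\gm_{n,d}^{(d-2)}$ for $d\geq2$.

Now let $\gh$ be any finite type subalgebra, and assume first that $\bK=\bC$.

\medskip\noindent
1. By \eqref{eq:dim}, $\dim\gh\leq n+2\binom n2=n^2$. Equality forces $r=n$ and $\gn_0=0$. Then $\gh=\bigoplus_i\ggl(P_i)$ by Lemma \ref{lem:rank}, and there is only one summand because $\dim\gh=n^2$.

\medskip\noindent
2. The bound follows from \eqref{eq:n0} and Proposition \ref{prop:restr}. If equality holds for some $1\leq k\leq n-2$, then $\gn_0=\ga_\Lambda$ by Proposition \ref{prop:eq}. Conversely, if $\gh\supset\ga_\Lambda$, then $\gh^{(k)}\supset\ga_\Lambda^{(k)}$ and equality holds for all $k\geq1$.

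\medskip\noindent
3. Put $d=k+2$. By \eqref{eq:dim} and Proposition \ref{prop:levi},
$$\dim\gh\leq n+\binom n2+\tau(n-d)\;,$$
which is the stated bound. Equality forces $r=n$ and $\nu(\gs)=\tau(n-d)$. By Lemma \ref{lem:rank},
$$\nu(\gs)=\sum_{i=1}^s\tau(\dim P_i-1)\leq\tau(n-s)\leq\tau(n-d)\;.$$
So $s=d$, and at most one $P_i$ is not a line. Therefore $\gh$ contains a conjugate of $\gm_{n,d}$, and the dimensions agree.

\medskip\noindent
4. Let $d$ be the largest integer with $\gh^{(d-2)}\neq0$, so that $3\leq d\leq n$. By parts 2 and 3,
\begin{align*}
\dim\gh^{(\infty)}&\leq2n+\tau(n-d)+\sum_{j=1}^d\binom nj\\
&=2^n+2n-1-\sum_{i=0}^{n-d-1}\left(\binom ni-(i+1)\right)\leq2^n+2n-1\;.
\end{align*}
If equality holds, then $\dim\gh^{(1)}=\binom n3$, so $d=n$ by part 2. We then have equality in part 3 with $k=n-2$, and $\gh$ is conjugate to $\gm_{n,n}$. Conversely, $\gm_{n,n}$ contains $\ga_\Lambda$ for $\Lambda=\mathrm{span}(x_1^2,\ldots,x_n^2)$, so it attains the bound.

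\medskip
Let now $\bK=\bR$. The bounds follow by complexification, and it remains to identify the real forms. In part 1, the centre of $\gh$ is spanned by an element $J$ with $J^2=\pm1$, and $\gh$ is the centralizer of $J$. This gives $\ggl(P)$ or $\gu_{p,q}$. In part 2, the largest nil ideal $\gn_0=\ga_\Lambda$ of $\gh^\bC$ is stable under complex conjugation. So $\gn_0V^\bC$ and $\Lambda$ are real.

In parts 3 and 4, $\gh^\bC=\gm(P_1,\ldots,P_d)$ with $d\geq3$, and $\gn_0=\sum_{i<j}P_iP_j$. The space $P=\gn_0V^\bC$ is again real. Complex conjugation permutes the $P_i$, since they are the irreducible submodules of $P$. The algebra $\gh^\bC$ contains $\mathrm{Id}_P\in\ggl(P)$. The real part of this element lies in $\mathrm{Id}_P+\gn_0$, so it is conjugate to $\mathrm{Id}_P$ under $\exp(\gn_0)$. This group preserves $\gh^\bC$ and fixes $P$ pointwise. We may therefore take for $Q$ the $(-1)$-eigenspace of the real part, and $\gh$ is a standard real form.
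\qed

\subsection{Proof of Theorem \ref{thm:2}}

Over $\bC$, the stabilizer $\gt_\Lambda$ contains the semisimple and nilpotent parts of its elements. It contains no non-zero nilpotent element, by \eqref{eq:key} for $\ga=\ga_\Lambda$. So it consists of semisimple elements, and is therefore abelian. The real case follows.

Let $\gh$ be any finite type subalgebra containing $\ga_\Lambda\subset S^2(P)$. By (C2), the derivatives of $\ga_\Lambda^{(1)}$ span $\ga_\Lambda$. Hence $\ga_\Lambda\subset[V,\gh^{(1)}]\subset\gn_0$. Since $\dim\gn_0\leq\binom n2$, we get $\gn_0=\ga_\Lambda$. Thus $\gh$ preserves $P=\ga_\Lambda V$ and $\Lambda$. Moreover $\gh\cap S^2(P)=\ga_\Lambda$ by Lemma \ref{lem:ci}. So the restriction to $P$ identifies
\begin{equation}\label{eq:quot}
\gh/\ga_\Lambda\cong\gt\subset\gt_\Lambda\;.
\end{equation}

\noindent
1. If $\gh^{(n-2)}\neq0$, then $\gh$ contains some $\ga_\Lambda$, by part 2 of Theorem \ref{thm:1}. By \eqref{eq:quot}, $\gh/\ga_\Lambda$ is the graph of a cocycle $c:\gt\to T=S^2(P)/\ga_\Lambda$. Conjugation by $\exp S^2(P)$ changes $c$ by an arbitrary coboundary. Since $\gt$ is abelian and acts semisimply, we have $T=T^\gt\oplus\gt T$ and $H^1(\gt,\gt T)=0$, and $T^\gt$ lifts to $S^2(P)^\gt$. This gives the stated normal form. Conversely, each space in that form is a subalgebra containing $\ga_\Lambda$, and it has finite type by \eqref{eq:par}.

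\medskip\noindent
2. Maximality follows from \eqref{eq:quot}. The algebra $\gt_\Lambda+\ga_\Lambda$ determines its largest nil ideal $\ga_\Lambda$, and hence $P$ and $\Lambda$. This gives the criterion for conjugacy. The regular systems form a non-empty open subset of a Grassmannian of dimension $n\binom n2\geq n^2$. The orbits of $\mathrm{GL}(P)$ have dimension at most $n^2-1$, so there are uncountably many of them.
\qed

\section{Homogeneous symplectic manifolds with finite type isotropy}\label{sec:hom}

\subsection{Flat models}\label{sec:flat}

The following construction is used for $n=2$ in \cite[\S4.3]{AS}. Let $\bK=\bR$ and let $\gl\subset\ggl(P)$ be a subalgebra. Let
$$N=\bR+P+N_2+N_3+\cdots\subset S(P)$$
be a finite-dimensional graded subspace, invariant under $\gl$ and under differentiation. On the cotangent bundle $T^*(P^*)$, consider the lifts of the translations of $P^*$ and of the linear maps in $\exp\gl$, together with the fibre translations by $df$, $f\in N$. They generate a transitive Lie group of symplectomorphisms. Its Lie algebra is the graded algebra
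\begin{equation}\label{eq:flat}
Q+\gl+N/\bR=V+(\gl+N_2)+N_3+N_4+\cdots\;,
\end{equation}
with linear isotropy algebra $\gl+N_2$.

A standard real form of $\gm_{n,n}$ is determined by the number of pairs of conjugate lines among the $P_i$, so there are $\lfloor n/2\rfloor+1$ of them. Each has the form $\gh=\gt+\ga_\Lambda$ with $\dim\gt=n$. Taking $\gl=\gt$ and $N_j=\ga_\Lambda^{(j-2)}$, we obtain an action with Lie algebra $\gh^{(\infty)}$. We call it the \emph{flat model} of $\gh$.

\subsection{Proof of Theorem \ref{thm:3}}

We have $\dim G\leq\dim\gh^{(\infty)}$, so the bound follows from parts 1 and 4 of Theorem \ref{thm:1}. It is attained by $\mathrm U_n\ltimes\bC^n$ for $n\leq4$, and by the flat models for $n\geq5$.

Assume that $n\geq5$ and that equality holds. Since $2^n-1>n^2$, the algebra $\gh$ is a standard real form of $\gm_{n,n}$, and
$$gr(\gg)=\gh^{(\infty)}=Q+\gt+N_1+\cdots+N_n\;,\qquad N_1=P\;.$$
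Choose $z$ in the stability subalgebra with linear part $\mathrm{Id}_P\in\gt$. The displayed summands are the eigenspaces of $\mathrm{Id}_P$ on $gr(\gg)$, with eigenvalues $-1,0,1,\ldots,n$. Each of them lies in a single graded component. Hence $\ad z$ is diagonalizable on $\gg$, and its eigenspaces project isomorphically onto these summands. This identifies $\gg$ with $gr(\gg)$ as filtered vector spaces.

Comparing eigenvalues and degrees, we see that the two brackets agree, except possibly on $Q\times N_1$ and on $N_a\times N_b$. On these spaces the bracket of $gr(\gg)$ is zero. We show that the bracket of $\gg$ is zero too. We may complexify, and take a symplectic basis with $P_i=\bC p_i$.

For $i\neq j$, the element $[q_i,p_j]\in\gt$ has non-zero $\gt$-weight, so it vanishes. Since $[q_i,q_j]=0$,
$$[q_i,p_i]=[q_i,[q_j,p_ip_j]]=[q_j,[q_i,p_ip_j]]=[q_j,p_j]\;.$$
Call this common element $t\in\gt$. For each $j$ we may write $t=[q_i,p_i]$ with $i\neq j$, and the Jacobi identity gives $[t,q_j]=0$. So $t=0$ and $[Q,N_1]=0$.

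By the Jacobi identity and induction on $a+b$, the space $[N_a,N_b]\subset N_{a+b}$ commutes with $Q$. As $a+b\geq2$, this forces $[N_a,N_b]=0$. Thus $\gg\cong\gh^{(\infty)}$ as filtered Lie algebras, by an isomorphism which induces the identity on $V$. The Lie algebra, the stability subalgebra and the form $\omega_o$ determine $(M,\omega,\gg)$ locally.
\qed

\subsection{Proof of Theorem \ref{thm:4}}

Assume that $\gh$ has finite type. By Proposition \ref{prop:nil}, $\gn=[V,\gg^1]$ is a nil subalgebra of finite type, and $\gg^k\subset\gn^{(k)}$ for $k\geq1$. Take $\rho$ as in Proposition \ref{prop:restr}. By \eqref{eq:chain}, the space
$$N=\bR+P+\rho(\gn)+\sum_{k\geq1}\rho(\gg^k)$$
is closed under differentiation. So its annihilator $I\subset S(P^*)$ is a homogeneous ideal. It contains a real regular system, by Lemma \ref{lem:ci}. For $k\geq 1$, the quotient has dimension $\dim\rho(\gg^k)=\dim\gg^k$ in degree $k+2$.

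Conversely, given $I$, let $N_j\subset S^j(P)$ be the annihilator of $I_j$, for $j\geq2$. Then $N_2$ has finite type, and the model \eqref{eq:flat} with $\gl=0$ has $\gg^k=N_{k+2}$.
\qed

\begin{Rem}{\rm
The Eisenbud--Green--Harris conjecture \cite{EGH} for quadrics says that an ideal $I$ as in Theorem \ref{thm:4} has the Hilbert function of a monomial ideal containing $x_1^2,\ldots,x_n^2$. A proof in characteristic zero is announced in the preprint \cite{OAI}. Granting it, the sequences of Theorem \ref{thm:4} are exactly those in which $a_k$ counts the faces with $k+2$ vertices of a simplicial complex on at most $n$ vertices. None of our theorems depends on \cite{OAI}.}
\end{Rem}

\begin{Rem}{\rm
In dimension $4$, an invariant torsion free connection compatible with the canonical reduction of the frame bundle is unique when the isotropy has finite type \cite[Theorem 3]{AS}. In any dimension, two such connections differ by an invariant element of $\gh^{(1)}$. So, when they exist, they form an affine space of dimension at most $\binom n3$. This bound is attained by the action of $\exp(\ga_\Lambda)\ltimes V$ on $V$. Indeed, the flat connection is one such connection, and $\ga_\Lambda$ acts trivially on $\ga_\Lambda^{(1)}\subset S^3(P)$.}
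\end{Rem}

\end{document}
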